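\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\def\qq{\mathbb{Q}}
\def\rr{\mathbb{R}}
\def\zz{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\FF{\mathbb{F}}
\def\LL{\mathbb{L}}
\def\vv{\mathcal{V}}
\def\ww{\mathcal{W}}
\def\xx{\mathcal{X}}
\def\yy{\mathcal{Y}}
\def\CH{\mathrm{CH}}
\def\Sym{\mathrm{Sym}}
\def\Sp{\mathrm{Sp}}

\numberwithin{equation}{section}

\begin{document}

\title{The vanishing locus of the Ceresa cycle in genus three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We show that a family of smooth plane quartics whose Ceresa cycles are torsion modulo algebraic equivalence has at most two moduli. This is the sharp form of a theorem of Collino and Pirola. We also construct such a family, with two moduli, whose very general member has a simple jacobian and no non-trivial automorphisms, and we exhibit a member without automorphisms over $\qq$. The proofs use the infinitesimal invariant of the Ceresa normal function, the degree of its biextension line bundle, and the motives of dihedral covers.
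\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Let $X$ be a smooth projective connected complex curve of genus $g \geq 3$, with jacobian $J$. For a point $x \in X$ let $X_x$ be the image of $X$ in $J$ under $y \mapsto [y-x]$. The Ceresa cycle
\[ C_x = X_x - [-1]_* X_x \]
is homologically trivial. Its class $\kappa(X)$ modulo algebraic equivalence, taken with rational coefficients, does not depend on $x$. This class is zero if $X$ is hyperelliptic, and G. Ceresa \cite{ce} proved that it is non-zero if $X$ is very general.

We take $g=3$, and denote by $\vv$ the set of points of the moduli space $M_3$ at which $\kappa$ vanishes. A basic problem is to determine how large $\vv$ is away from the hyperelliptic locus. The known upper bound dates from 1995.

\begin{thm} (A. Collino and G. P. Pirola \cite{cp}) An irreducible subvariety of $M_3$ which is contained in $\vv$, and not in the hyperelliptic locus, has dimension at most three.
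\end{thm}

In the other direction, A. Beauville and C. Schoen \cite{bs} found a smooth plane quartic in $\vv$. Further examples are due to C. Qiu and W. Zhang \cite{qz}, see also \cite{blls}. J. Laga and A. Shnidman \cite{ls} then proved that $\vv$ contains the surface of Picard curves $y^3=f(x)$. The maximal dimension is therefore two or three. Our first result decides between these values.

\begin{thm} \label{thmA} An irreducible subvariety of $M_3$ which is contained in $\vv$, and not in the hyperelliptic locus, has dimension at most two. The same holds with $\vv$ replaced by the set of curves for which the primitive Abel-Jacobi image of the Ceresa cycle is torsion.
\end{thm}

The second bound is attained as well, by the surface recently found by H. Deng \cite{deng}.

The quartics in $\vv$ mentioned above all have non-trivial automorphisms. At the ICERM workshop on the Ceresa cycle in 2024 it was asked whether a curve with trivial automorphism group can have a torsion Ceresa cycle; see the introduction of \cite{deng}. Deng's surface answers this for the Abel-Jacobi image, but \cite{deng} proves nothing about the cycle itself. We answer the question for the cycle modulo algebraic equivalence.

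\begin{thm} \label{thmB} The set $\vv$ contains an irreducible locally closed surface consisting of curves with trivial automorphism group. The jacobian of its very general member is simple, with endomorphism algebra $\qq(\cos \frac{2\pi}{9})$.
\end{thm}

By Theorem \ref{thmA} this surface is not contained in a subvariety of $\vv$ of larger dimension. The construction also yields explicit equations.

\begin{thm} \label{thmC} For each $\mu \in \CC$ with $\mu^3 \neq 1$ the quartic
\[ X_\mu \colon \quad (x+3z)(x^3+y^3) = 3z^3(x+\mu y) \]
is smooth, and $\kappa(X_\mu)=0$. If $\mu \neq 1$ is an integer congruent to $1$ modulo $5$, then $X_\mu$ has no non-trivial automorphism over $\CC$.
\end{thm}

We do not claim that these Ceresa cycles are torsion modulo rational equivalence. In that form the question on curves without automorphisms remains open.

The proof of Theorem \ref{thmA} starts from the theorem of Collino and Pirola that the infinitesimal invariant of the Ceresa cycle is the equation of the quartic. We use it in the form given in \cite{deng}, as a statement on the Hessian of a potential. A three-dimensional family is not ruled out by this first order information: the conditions that it imposes hold along every fiber of the Prym map to the moduli space of abelian surfaces. We show that, in the absence of extra endomorphisms, these fibers are the only candidates. We then exclude them by a global argument, using the class of the biextension line bundle computed by R. Hain and D. Reed \cite{hr}. Families with extra endomorphisms require two further arguments.

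The curves in Theorems \ref{thmB} and \ref{thmC} are quotients of dihedral covers of the line by a reflection. This is a well-known source of real multiplications, see \cite{me} and \cite{el}. We decompose the small diagonal under the group as in \cite{qz}, and use finite-dimensionality of motives as in \cite{ls}. The closest precedent is in \cite{ls}, where some one-parameter families of dihedral covers of higher genus are shown to have $\kappa=0$ because their jacobians carry no invariant holomorphic $3$-form; this vanishing passes to quotient curves. Our covers have two moduli, and their jacobians do carry invariant $3$-forms.

Section \ref{potential} introduces the potential. Sections \ref{rankone} and \ref{kummer} deal with rank one variations of the period matrix and with the fibers of the Prym map. Theorem \ref{thmA} is proved in Section \ref{proofA}. Dihedral covers are studied in Section \ref{dihedral}, and Section \ref{proofBC} contains the proofs of Theorems \ref{thmB} and \ref{thmC}.

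\section{The potential of the Ceresa normal function} \label{potential}

References for this section are \cite{cp}, \cite{hrank} and \cite{deng}. Let $X_0$ be a non-hyperelliptic curve of genus three, and let $B$ be the base of its Kuranishi family, taken to be a small ball. The map $B \to M_3$ has finite fibers. We identify the first rational cohomology group of each curve in the family with $H=\mathrm{H}^1(X_0,\qq)$.

The third cohomology group of the jacobian decomposes as
\[ \wedge^3 H = U \oplus (\theta \wedge H) \, , \]
where $\theta$ is the polarization and $U$ is the primitive part. The Hodge numbers of $U$ are $(1,6,6,1)$. We write $F^\bullet$ for the Hodge filtration on $U_\CC$, which varies over $B$, and $\langle \cdot,\cdot \rangle$ for the cup product. The orthogonal complement of $F^3$ is $F^1$, and that of $F^2$ is $F^2$.

Choose a section of the family of curves, and lift the Abel-Jacobi image of the resulting Ceresa cycles to a holomorphic map $B \to \wedge^3 H_\CC$. Let $\nu \colon B \to U_\CC$ be its primitive part. By Griffiths transversality the derivatives of $\nu$ lie in $F^1$.

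Let $\ww \subset M_3$ be the set of non-hyperelliptic curves such that
\begin{equation} \label{defW} \nu \in U + A_\CC + F^2 \end{equation}
for some rational sub-Hodge structure $A \subset U$ with $A^{3,0}=0$. This condition is independent of the choices made. Taking $A=0$ we see that $\ww$ contains all non-hyperelliptic curves with torsion primitive Abel-Jacobi image. It also contains all non-hyperelliptic curves in $\vv$. Indeed, the Abel-Jacobi image of an algebraically trivial cycle comes from the jacobian of a curve $C$, through a morphism of Hodge structures $\mathrm{H}^1(C,\qq)(-1) \to \wedge^3 H$.

Let $(\alpha_i,\beta_i)$ be a symplectic basis of $H_\rr$; we allow real bases, not only rational ones. The curves in the family have a unique basis of holomorphic forms with classes $\omega_i = \alpha_i + \sum_j \tau_{ij}\beta_j$. As $X_0$ is non-hyperelliptic, $\tau=(\tau_{ij})$ identifies $B$ with an open subset of the space of symmetric $3 \times 3$ matrices. We write $\partial_Z$ for the derivative in the direction of a symmetric matrix $Z$. A cotangent vector $l$ gives a quadratic form $v \mapsto l(vv^t)$ on $\CC^3$. Evaluating it on $(\omega_1,\omega_2,\omega_3)$ gives, up to a constant, the usual identification of the cotangent space with $\mathrm{H}^0(X,K_X^{\otimes 2})$.

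Put $\Omega = \omega_1\wedge\omega_2\wedge\omega_3$. By a \emph{potential} we mean a function
\[ \Phi = \langle \nu - \lambda, \Omega \rangle \]
on $B$, where $\lambda \in U$ is constant. By transversality we have
\begin{equation} \label{first} \partial_Z \Phi = \langle \nu-\lambda, \partial_Z \Omega \rangle \, , \qquad \partial_Z \Omega \in F^2 \, . \end{equation}

\begin{prop} \label{quartic} (Collino and Pirola) Let $\Phi$ be a potential and let $\tau \in B$. The quartic form
\[ f_\tau(v) = \partial^2_{vv^t} \Phi (\tau) \]
is non-zero, and is an equation for the image of $X_\tau$ in $\PP^2$ under $(\omega_1:\omega_2:\omega_3)$.
\end{prop}
\begin{proof} Let $Z=vv^t$. Then $\partial_Z \omega_i = v_i \sum_j v_j\beta_j$, so that $\partial_Z^2\Omega=0$. Hence (\ref{first}) gives $\partial_Z^2 \Phi = \langle \partial_Z \nu, \partial_Z \Omega \rangle$. By definition this is the value of the Griffiths infinitesimal invariant of $\nu$ on the tensor $Z \otimes \partial_Z\Omega$. It is proved in \cite{cp}, Section 4 that this value, viewed as a quartic form in $v$, is an equation for the canonical curve. See also \cite{hrank} and \cite{deng}, Section 3.
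\end{proof}

For $a \in U$ write $\ell_a = \langle a,\Omega\rangle$. This is a polynomial function of $\tau$.

\begin{prop} \label{vanishing} Let $S \subset B$ be a connected locally closed complex submanifold mapping into $\ww$. There exist a subspace $A \subset U$ and a potential $\Phi$ with the following properties.\\
(a) At each point of $S$, the space $A$ is a sub-Hodge structure with $A^{3,0}=0$, and (\ref{defW}) holds.\\
(b) The function $\Phi$ vanishes on $S$.\\
(c) Let $L$ be a linear space of symmetric matrices containing $S$, such that $\ell_a$ vanishes on $L$ for all $a \in A$. Then for each $s \in S$ the tangent space $T_sS$ lies in the kernel of the Hessian of $\Phi|_L$ at $s$.
\end{prop}
\begin{proof} For a subspace $A \subset U$ of dimension $2d$ and a vector $\lambda \in U$, consider the set of points of $S$ at which
\[ A_\CC \subset F^1 \, , \quad \dim (A_\CC + F^2) \leq 7+d \, , \quad \dim (A_\CC + F^2 + \CC(\nu-\lambda)) \leq 7+d \, . \]
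This is a closed analytic subset. Since $F^2$ meets its complex conjugate in zero, we always have $\dim(A_\CC+F^2) \geq 7+d$. Thus the first two conditions say that $A$ is a sub-Hodge structure with $A^{3,0}=0$, and the third then says that $\nu-\lambda \in A_\CC+F^2$. These countably many analytic subsets cover $S$, so one of them is equal to $S$. This gives \emph{(a)}.

Let $\Phi$ be the potential defined by the corresponding $\lambda$. At $s \in S$ we have $\nu-\lambda \in F^1$, whence \emph{(b)}. In the situation of \emph{(c)}, for $Z \in L$ the vector $\partial_Z\Omega(s)$ is orthogonal to $A$ and to $F^2$. By (\ref{first}) the function $\partial_Z\Phi$ vanishes on $S$. Differentiating along $S$ we obtain \emph{(c)}.
\end{proof}

Note that $A$ and $\lambda$ were chosen without reference to the symplectic basis.

\section{Variations of rank one} \label{rankone}

The next result will dispose of families whose period matrices can be diagonalized. Its proof is a variant of the argument of E. Arbarello and M. Cornalba \cite{ac} on deformations of curves that are supported at a cusp. Let $e_1=(1,0,0)^t$.

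\begin{prop} \label{disc} A potential does not vanish identically on any disc in $B$ of the form $\{\tau_0 + t\, e_1e_1^t : |t|<\epsilon\}$.
\end{prop}
\begin{proof} Suppose that it does, and let $\xx$ be the family of curves $X_t$ over the disc. By Proposition \ref{quartic} the point $(1:0:0)$ lies on each canonical curve. This gives a holomorphic section $p$ of $\xx$ such that $\omega_2,\omega_3$ form a basis of $\mathrm{H}^0(X_t,K_{X_t}(-p(t)))$ for every $t$.

The cohomology classes of $\omega_2,\omega_3$ do not depend on $t$. Hence the multivalued functions $x_i=\int_{p} \omega_i$, for $i=2,3$, have differentials $dx_i$ that are single-valued holomorphic $1$-forms on the surface $\xx$. These forms vanish at each point $p(t)$, because $x_i$ vanishes along the section and $\omega_i$ vanishes at $p(t)$. It follows that
\[ dx_2 \wedge dx_3 = (c_2(t)\,\omega_2 + c_3(t)\,\omega_3) \wedge dt \]
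with holomorphic functions $c_2,c_3$. Adding functions $h_i(t)$ to the $x_i$ changes the left hand side by $(h_3'\omega_2-h_2'\omega_3)\wedge dt$. We may therefore arrange that $dx_2\wedge dx_3=0$.

Near a point of the central fiber at which $\omega_2 \neq 0$, the functions $(x_2,t)$ are coordinates on $\xx$. There we have $x_3=\psi(x_2)$ for a function $\psi$ independent of $t$. The rational functions $u=\omega_3/\omega_2$ and $u'=du/\omega_2$ on $X_t$ are given near this point by $\psi'(x_2)$ and $\psi''(x_2)$. So for small $t$ the images of the curves $X_t$ under $(u,u')$ contain a common analytic disc, and are thus one and the same algebraic curve.

The map $(u,u')$ is birational onto its image. Indeed $u$ is the projection from $p(t)$, which has degree three. So otherwise we would have $u' \in \CC(u)$, and the holomorphic form $\omega_2=du/u'$ would be pulled back from $\PP^1$. We conclude that the curves $X_t$ with $t$ small are all isomorphic. This contradicts the finiteness of the fibers of $B \to M_3$.
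\end{proof}

\section{Biextensions and the fibers of the Prym map} \label{kummer}

The primitive intermediate jacobian fibration carries a canonical hermitian line bundle, the biextension line bundle. Its Chern form has constant coefficients in flat real coordinates on the fibers \cite{hr}. In particular, its pullback along a torsion normal function has zero Chern form. We will use the following description of its pullback along the Ceresa normal function.

\begin{thm} \label{hainreed} Let $\pi \colon \yy \to T$ be a semistable family of curves of genus three, with $\yy$ and $T$ smooth and projective and $\dim T=1$. Assume that the stable model of each singular fiber is irreducible with one node. Let $\delta$ be the total number of nodes in the fibers of $\pi$. Then the pullback of the biextension line bundle along the primitive Ceresa normal function extends to a line bundle on $T$ with a continuous metric, of degree
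\[ 28 \deg \pi_*\omega_{\yy/T} - 3\,\delta \, . \]
\end{thm}
\begin{proof} The class of the extension over the moduli space of stable curves is given in \cite{hr}, Theorem 1.3. The extension over $T$ differs from the pullback of this class by the height jump, see \cite{hnormal}, Sections 6 and 14. There is no jump at a smooth point of the boundary divisor; see also \cite{bp}, and \cite{djs} for the value of the jump at an arbitrary stable curve.
\end{proof}

\begin{prop} \label{sections} Let $Q \subset \PP^3$ be a quartic surface with at most ordinary double points, and let $P$ be the variety of planes that cut $Q$ in a smooth curve. The primitive Ceresa normal function is not torsion on $P$.
\end{prop}
\begin{proof} Take a general pencil of planes. A singular member is either a general tangent plane section, or a general plane section through one double point of $Q$. By projective duality and Bertini's theorem, in both cases it has exactly one singular point, an ordinary node. Resolve the double points of $Q$ and blow up the four base points of the pencil. We obtain a semistable family $\pi \colon \yy \to \PP^1$ to which Theorem \ref{hainreed} applies.

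The surface $\yy$ is a K3 surface blown up in four points, so $\chi(\mathcal{O}_\yy)=2$ and its Euler number is $28$. It follows that
\[ \deg \pi_*\omega_{\yy/\PP^1} = 2+2=4 \, , \qquad \delta = 28 - 2\cdot(-4) = 36 \, . \]
The degree in Theorem \ref{hainreed} is thus $112-108=4$. If the normal function were torsion, the metric would be continuous, and flat outside a finite set. Isolated singularities of bounded harmonic functions being removable, the degree would then be zero.
\end{proof}

A line bundle $\eta$ of order two on a non-hyperelliptic curve $X$ of genus three determines an \'etale double cover. Its Prym variety is a principally polarized abelian surface. We recall two classical facts. First, the codifferential of the Prym map at $(X,\eta)$ is the multiplication map
\begin{equation} \label{codiff} \Sym^2\, \mathrm{H}^0(X,K_X\otimes\eta) \longrightarrow \mathrm{H}^0(X,K_X^{\otimes 2}) \, , \end{equation}
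see \cite{bprym}. Second, the Prym variety is the jacobian of a smooth curve of genus two, and $X$ is a plane section of its Kummer quartic, see \cite{ve}.

\begin{prop} \label{torsion} In Proposition \ref{vanishing} one cannot have both $\dim S=3$ and $A=0$.
\end{prop}
\begin{proof} Suppose that both hold. We apply Proposition \ref{vanishing}\emph{(c)} with $L$ the space of all symmetric matrices. The Hessian of $\Phi$ at $s \in S$ is then a quadratic expression in a basis $q_1,q_2,q_3$ of the conormal space of $S$. Viewing the $q_i$ as conics, we find that $f_s$ is a quadratic form in $q_1,q_2,q_3$. This form has rank three, as $f_s$ is irreducible. After a change of basis we have
\[ f_s = q_1q_3-q_2^2 \, . \]
The $q_i$ have no common zero in $\PP^2$, since this would be a singular point of $X_s$. So there are disjoint effective divisors $D_1,D_3$ on $X_s$ such that $q_1,q_2,q_3$ cut out $2D_1$, $D_1+D_3$ and $2D_3$, respectively.

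The divisors $D_1,D_3$ are linearly equivalent, and $\eta=\mathcal{O}(D_1)\otimes K_{X_s}^{-1}$ has trivial square. Up to scalars, the $q_i$ restrict to $\sigma_1^2$, $\sigma_1\sigma_3$, $\sigma_3^2$ for two sections $\sigma_1,\sigma_3$ of $K_{X_s}\otimes\eta$. If $\eta$ were trivial, these sections would be linear forms and the $q_i$ would have a common zero. So $\eta$ has order two, $\sigma_1,\sigma_3$ form a basis of $\mathrm{H}^0(X_s,K_{X_s}\otimes\eta)$, and the conormal space of $S$ is the image of (\ref{codiff}).

There are $63$ choices for $\eta$ over $B$. For each of them, the points of $S$ where the differential of the Prym map vanishes on $T_sS$ form a closed analytic subset. We have just shown that these subsets cover $S$. Hence one of the Prym maps is constant on $S$, and all curves $X_s$ are plane sections of one Kummer quartic $Q$.

As $A=0$, the curves $X_s$ have torsion primitive Abel-Jacobi image. By Proposition \ref{sections}, the plane sections of $Q$ with this property form a countable union of proper analytic subsets of the connected threefold $P$. These have dimension at most two, so they cannot account for the three moduli of $S$.
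\end{proof}

\section{Proof of Theorem \ref{thmA}} \label{proofA}

It is enough to show that no connected three-dimensional submanifold $S$ of a Kuranishi space $B$ maps into $\ww$. Assume that $S$ does, and let $A$ be as in Proposition \ref{vanishing}. Choose $s \in S$ outside a countable union of proper analytic subsets, so that each rational endomorphism of the Hodge structure $H$ at $s$ remains an endomorphism all over $S$. Let $R$ be the algebra of these endomorphisms, and let $R^+$ be the subspace fixed by the Rosati involution. An element of $R^+$ is diagonalizable over $\rr$, and its eigenspaces are mutually orthogonal real sub-Hodge structures.

We use two remarks. The first is that an abelian variety of dimension $n=2$ or $3$ with endomorphism ring $\zz$ has Hodge group $\Sp_{2n}$, see \cite{mz}.

The second concerns a polarized abelian variety of dimension $n$ whose Rosati-symmetric endomorphisms are all scalar, but which has a non-scalar endomorphism. Then there is a non-zero antisymmetric endomorphism, and its square is a negative scalar. If its eigenspaces on the holomorphic forms have dimensions $p$ and $q$, with $p+q=n$, the polarized deformations preserving it have dimension $pq$. This is at most two if $n=3$, and at most one if $n=2$.

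\begin{proof}[Proof of Theorem \ref{thmA}] We distinguish three cases, according to the largest number of distinct eigenvalues of an element of $R^+$.

\emph{One eigenvalue.} Here $R^+=\qq$. As $\dim S=3$, the second remark gives $R=\qq$. The Hodge group is then $\Sp_6$, which acts irreducibly on $U$. Since $U^{3,0}\neq 0$ we get $A=0$, contradicting Proposition \ref{torsion}.

\emph{Three eigenvalues.} Here $H_\rr$ is an orthogonal sum of three planes that are sub-Hodge structures all over $S$. For a symplectic basis adapted to these planes, $S$ lies in the space of diagonal matrices, and hence is open in it. By Proposition \ref{vanishing}\emph{(b)} a potential vanishes on $S$. This contradicts Proposition \ref{disc}.

\emph{Two eigenvalues.} The multiplicities are two and four, so the eigenvalues are rational. We obtain an orthogonal decomposition $H=H_1\oplus H_2$ into rational sub-Hodge structures over $S$, with $\dim H_1=2$ and $\dim H_2=4$. The symmetric endomorphisms of $H_2$ at $s$ are scalar, for otherwise some element of $R^+$ would have three eigenvalues. Since $H_1$ has at most one modulus, $H_2$ has at least two. By the second remark all endomorphisms of $H_2$ at $s$ are scalar, and so the Hodge group of $H_2$ is $\Sp(H_2)$.

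The Lie algebra of the Hodge group of $H$ lies in $\mathfrak{sl}_2\times\mathfrak{sp}_4$ and surjects onto $\mathfrak{sp}_4$. The kernel of its projection to $\mathfrak{sl}_2$ is a non-zero ideal of $\mathfrak{sp}_4$. Hence the Hodge group of $H$ contains $\Sp(H_2)$.

Write $\wedge^2_0H_2$ for the primitive part of $\wedge^2H_2$. We have $U=U'\oplus U''$, where
\[ U' = H_1\otimes\wedge^2_0H_2 \, , \qquad U'' = U \cap \left( (\wedge^2H_1\otimes H_2) \oplus \wedge^3H_2 \right) \, . \]
As $\Sp(H_2)$ acts absolutely irreducibly on $\wedge_0^2H_2$, each rational sub-Hodge structure of $U'$ at $s$ has the form $H'\otimes\wedge^2_0H_2$ with $H'$ a sub-Hodge structure of $H_1$. So $U'$ is irreducible. Its $(3,0)$-part is non-zero, and therefore $A \subset U''$.

Choose the symplectic basis so that $\alpha_1,\beta_1$ span $H_1$ and the other vectors span $H_2$. Then $S$ lies in the four-dimensional space $L$ of matrices with $\tau_{12}=\tau_{13}=0$. On $L$ the class $\Omega$ lies in $(H_1\otimes\wedge^2H_2)_\CC$, which is orthogonal to $U''$. By Proposition \ref{vanishing}\emph{(c)} the Hessian of $\Phi|_L$ has rank at most one at each point $\tau$ of $S$.

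For $v=(0,v_2,v_3)^t$ we have $vv^t \in L$. It follows that $f_\tau(0,v_2,v_3)$ is the square of a binary quadratic form. By Proposition \ref{quartic} the form $\omega_1$ has at most two distinct zeros on $X_\tau$. Now $H_1$ is rational, so $\omega_1$ is the pullback of an invariant form under a non-constant map from $X_\tau$ to an elliptic curve. This map has at most two branch points. Curves of genus one with at most two marked points have at most two moduli, and each has only countably many finite covers branched over these points. This contradicts $\dim S=3$.
\end{proof}

\section{Dihedral covers and the Gross-Schoen cycle} \label{dihedral}

In this section all Chow groups have coefficients in $\qq$ or in a number field. We denote by $\LL$ the Lefschetz motive. By a theorem of S. Kimura \cite{ki}, a direct summand of the Chow motive of a product of curves is zero as soon as its cohomology is zero. This extends to motives with coefficients in a number field by restriction of scalars.

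Let $X$ be a curve and $e$ a $\qq$-divisor of degree one on $X$. The projector $\pi_1=\Delta-e\times X-X\times e$ defines a motive $h^1(X)$ with $\CH^1(h^1(X))=\mathrm{Pic}^0(X)\otimes\qq$. Let
\[ \gamma_X \in \CH^2(h^1(X)^{\otimes 3}) \]
be the image of the small diagonal of $X^3$ under $\pi_1^{\otimes 3}$. Modulo algebraic equivalence $\gamma_X$ is independent of $e$, and is equal to the modified diagonal cycle of B. Gross and C. Schoen \cite{gs} based at any point $x \in X$. The following is well known, cf. \cite{cvg}.

\begin{prop} \label{GStoC} If $\gamma_X$ is algebraically trivial, then $\kappa(X)=0$.
\end{prop}
\begin{proof} The sum map $X^3 \to J$ based at $x$ sends the modified diagonal cycle to $[3]_*X_x-3[2]_*X_x+3X_x$. Write $X_x=\sum_{j\geq 0} X_{(j)}$, where $[n]_*X_{(j)}=n^{2+j}X_{(j)}$, as in \cite{bchow}. The number $3^{2+j}-3\cdot 2^{2+j}+3$ is non-zero for $j \geq 1$, and the operators $[n]_*$ preserve algebraic equivalence. So $X_{(j)}$ is algebraically trivial for $j \geq 1$. Finally, $C_x=2\sum_{j \text{ odd}} X_{(j)}$.
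\end{proof}

Let $G$ be the dihedral group of order $18$, with generators $r,s$ subject to $r^9=s^2=1$ and $srs=r^{-1}$. Put $\zeta=\exp(2\pi i/9)$.

\begin{prop} \label{criterion} Let $Y$ be a curve of genus seven with a faithful action of $G$. Assume that $Y/\langle r^3\rangle$ has genus one and that $Y/\langle r^3,s\rangle$ has genus zero. Put $X=Y/\langle s\rangle$.\\
(a) The curve $X$ is non-hyperelliptic of genus three.\\
(b) The endomorphism algebra of its jacobian contains $\qq(\zeta+\zeta^{-1})$.\\
(c) We have $\kappa(X)=0$.
\end{prop}
\begin{proof} For $a \in \zz/9\zz$ let $H_a \subset \mathrm{H}^1(Y,\qq(\zeta))$ be the subspace on which $r$ acts by $\zeta^a$. The sum $H_0\oplus H_3\oplus H_6$ is the cohomology of $Y/\langle r^3\rangle$. It has dimension two and contains no non-zero vector fixed by $s$. The six spaces $H_a$ with $a$ a unit are Galois conjugate, so each of them has dimension two. The involution $s$ exchanges $H_a$ and $H_{-a}$.

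\emph{(a)} We see that the invariants of $s$ have dimension six, so $X$ has genus three. It has a map of degree three to the rational curve $Y/\langle r^3,s\rangle$. By the Castelnuovo-Severi inequality, a curve with maps of degrees two and three to $\PP^1$ has genus at most two. So $X$ is not hyperelliptic.

\emph{(b)} The operator $r+r^{-1}$ commutes with $s$. It acts on $\mathrm{H}^1(X,\qq)$ semisimply, and its eigenvalues are the conjugates of $\zeta+\zeta^{-1}$.

\emph{(c)} Let $\phi \colon Y \to X$ be the quotient map. We define $h^1(Y)$ using a $G$-invariant $\qq$-divisor $e$ of degree one, and $h^1(X)$ using $\phi_*e$. Then $\phi_*^{\otimes 3}\gamma_Y=2\gamma_X$. With coefficients in $\qq(\zeta)$ we have a decomposition $h^1(Y)=\bigoplus_a M_a$ into eigenmotives of $r$, where $M_a$ has cohomology $H_a$. Accordingly we write
\[ \gamma_Y = \sum_{a,b,c} \gamma_{abc} \, , \qquad \gamma_{abc} \in \CH^2(M_a\otimes M_b\otimes M_c) \, . \]
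Since $\phi_*=\phi_*\circ s$, the restriction of $\phi_*$ to $M_0\oplus M_3\oplus M_6$ factors through $h^1(Y/\langle r^3,s\rangle)=0$. By Proposition \ref{GStoC} it is therefore enough to prove that $\gamma_{abc}$ is algebraically trivial when $a,b,c$ are units.

The small diagonal is invariant under $(r,r,r)$. Hence $\gamma_{abc}=0$ unless $a+b+c=0$. Three units with sum zero are congruent to each other modulo $3$. If they were distinct they would form one of the sets $\{1,4,7\}$ or $\{2,5,8\}$, and neither has sum zero modulo $9$. So two of them coincide, and by symmetry we may assume that $a=b$. As the small diagonal is invariant under the exchange of the first two factors, we get
\[ \gamma_{aac} \in \CH^2(\Sym^2M_a\otimes M_c) \, . \]

We claim that $\Sym^2M_a \cong \LL$. The cohomology of $\Sym^2M_a$ is the line $\wedge^2H_a$, because $H_a$ lies in odd degree. The cup product pairs $H_a$ perfectly with $H_{-a}=sH_a$. Thus
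\[ (\alpha,\alpha') \mapsto \int_Y \alpha \cup s\alpha' \]
is a non-degenerate form on $H_a$, and it is alternating since $s^2=1$. The graph of $s$ is a divisor on $Y\times Y$. It defines morphisms $\Sym^2M_a \to \LL$ and $\LL \to \Sym^2M_a$, which in cohomology are given, up to sign, by this form and its inverse. Their composite on $\LL$ is therefore a non-zero scalar. So $\LL$ is a direct summand of $\Sym^2M_a$. The complement has no cohomology, and vanishes by Kimura's theorem. This proves the claim.

It follows that $\gamma_{aac}$ is the image, under a correspondence, of an element of
\[ \CH^2(\LL\otimes M_c) = \CH^1(M_c) \subset \mathrm{Pic}^0(Y)\otimes\qq(\zeta) \, . \]
In particular it is algebraically trivial.
\end{proof}

\section{Proofs of Theorems \ref{thmB} and \ref{thmC}} \label{proofBC}

It remains to produce curves $Y$ as in Proposition \ref{criterion}, and to determine the automorphisms of their quotients.

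\begin{proof}[Proof of Theorem \ref{thmB}] The five elements
\[ s \, , \quad s \, , \quad sr \, , \quad sr^{-2} \, , \quad r^3 \]
generate $G$ and have product one. For any five points of $\PP^1$ they define a connected $G$-cover $Y \to \PP^1$. By the Riemann-Hurwitz formula the curves $Y$, $Y/\langle r^3\rangle$ and $Y/\langle r^3,s\rangle$ have genus seven, one and zero, respectively. Let $\mathcal{H}$ be an irreducible component of the Hurwitz space of such covers, taken modulo $\mathrm{PGL}_2$. It has dimension two, and by Proposition \ref{criterion} the assignment $Y \mapsto X=Y/\langle s\rangle$ maps $\mathcal{H}$ into $\vv$.

This map has finite fibers. Indeed, the degree three map $X \to Y/\langle r^3,s\rangle$ is the projection of the plane quartic $X$ from one of its points $p$. It is totally ramified at any point $q$ above the fifth branch point. Then $3q+p$ is cut out by a line, so $q$ is a flex of $X$, and $q$ determines $p$. Thus $X$ leaves only finitely many possibilities for the degree three map. The Galois closure of this map is $Y$, and $G$ acts on $Y$ in only finitely many ways. The image of $\mathcal{H}$ is therefore a constructible set of dimension two.

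An abelian threefold whose endomorphism algebra strictly contains a totally real cubic field is either of CM type, or isogenous to the cube of an elliptic curve. The principally polarized threefolds of these kinds form a countable union of points and curves. By Proposition \ref{criterion}\emph{(b)} and the Torelli theorem, the jacobian of a very general $X$ in our family has endomorphism algebra equal to $\qq(\zeta+\zeta^{-1})$. In particular it is simple, and its only automorphisms of finite order are $\pm 1$. As $X$ is non-hyperelliptic, its automorphism group is trivial. The last condition is Zariski open on $M_3$, so the image of $\mathcal{H}$ contains a surface as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}] Let $E$ be the smooth plane cubic with affine equation
\[ 1+x_1^3+x_2^3=3\mu\, x_1x_2 \, . \]
The function $x_1/x_2$ on $E$ has three simple zeros and three simple poles. So the cover $Y$ of $E$ given by $w^3=x_1/x_2$ has genus seven. The group $G$ acts faithfully on $Y$ by
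\[ r(x_1,x_2,w)=(\zeta^6x_1,\zeta^3x_2,\zeta w) \, , \qquad s(x_1,x_2,w)=(x_2,x_1,w^{-1}) \, , \]
and $Y/\langle r^3\rangle=E$. Putting $\sigma=x_1+x_2$ we find $3(\sigma+\mu)\,x_1x_2=1+\sigma^3$. Hence $E/\langle s\rangle$ is rational with coordinate $\sigma$, and Proposition \ref{criterion} applies.

The function field of $Y$ is $\CC(\sigma,w)$. That of $X=Y/\langle s\rangle$ is therefore $\CC(\sigma,u)$, where $u=w+w^{-1}$. We have
\[ (u-1)^2(u+2) = w^3+2+w^{-3} = \frac{\sigma^2}{x_1x_2} = \frac{3\sigma^2(\sigma+\mu)}{1+\sigma^3} \, . \]
In terms of $x=u-1$ and $y=x/\sigma$ this reads $(x+3)(x^3+y^3)=3(x+\mu y)$. So $X$ maps birationally onto a component of $X_\mu$. As $X$ has genus three, $X_\mu$ is smooth and isomorphic to $X$. This proves the first assertion.

Now let $\mu \neq 1$ be an integer congruent to $1$ modulo $5$. The reduction of $X_\mu$ modulo $5$ is the union of the line $x+y=0$ and the cubic
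\[ N \colon \quad (x+3z)(x^2-xy+y^2)=3z^3 \, . \]
For $z=1$ and $t=2y-x$ the equation of $N$ becomes $(x+3)t^2=-3(x-1)(x+2)^2$. So $N$ is geometrically irreducible, with a node at $(x,t)=(-2,0)$. The tangents $t=\pm 3(x+2)$ at the node are defined over $\FF_5$. The line meets $N$ at the roots of $x^3+3x^2-1$, which is irreducible over $\FF_5$. We obtain three distinct points over $\FF_{125}$, permuted cyclically by Frobenius. In particular the reduction is a stable curve.

The automorphism scheme of a stable curve is finite and unramified, by \cite{dm}, Theorem 1.11. So it suffices to show that the reduction has no non-trivial automorphism over $\overline{\FF}_5$. An automorphism preserves both components. It is determined by its restriction to $N$, because the line meets $N$ in three points. Identify the smooth locus of $N$ with $\mathbb{G}_m$ over $\FF_5$. The automorphism then has the form $m \mapsto cm$ or $m \mapsto c/m$, and it permutes the three points.

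In the first case $c \in \FF_{125}$ and $c^3=1$. As $3$ does not divide $124$, we get $c=1$. In the second case the automorphism is an involution with two fixed points, so it acts on the three points as a transposition. Its Frobenius conjugate acts as a different transposition. Their composite is a non-trivial automorphism of the first kind, which is impossible.
\end{proof}

\end{document}
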